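\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemmaA}{Lemma A.1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\clip}[1]{\left[#1\right]_0^1}

\title{\sc Undiscounted Bandit Games\\ on the Information Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keller and Rady (2020) that identifies the
unique symmetric Markov perfect equilibrium of an undiscounted experimentation game
with L\'evy payoffs and finitely many states. When time is measured by cumulative
experimentation, the law of the belief process does not depend on the strategies.
A best response is therefore a strategy that minimizes regret per unit of information
at every belief, and the equilibrium follows from a one-variable calculation. The proof
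uses no dynamic programming, viscosity solutions or comparison principle.

\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

We revisit the bandit game of Keller and Rady (2020). Each of several players divides
her time between a safe arm and a risky arm. Risky payoffs follow L\'evy processes
whose common law depends on an unknown state, drawn from a finite set. Actions and
payoffs are public, a background signal supplies information for free, and each player
minimizes her total expected regret without discounting. Keller and Rady show that
this game has exactly one symmetric Markov perfect equilibrium, and they give it in
closed form.

Our proof of their theorem rests on one observation: the players control only the
speed at which they learn. If all observations are pooled and indexed by the total
amount of experimentation performed so far, they form a single L\'evy process whose
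law is the same under every strategy profile. On this \emph{information clock}, a
player's payoff is an integral along a belief process that nobody can influence, so
she does best by optimizing the integrand at each belief. This gives existence. For
uniqueness, we improve on any strategy that fails to optimize the integrand at some
belief. To know that the improvement is strict, we need one strategy with a finite
payoff, and Hoeffding's inequality provides it.

The original proof is the only earlier one that we know in this generality. It
computes the generator of the belief process and shows that the value function and the
candidate payoff function are, respectively, a viscosity subsolution and supersolution
of a Hamilton-Jacobi-Bellman (HJB) equation. It then reconciles two definitions of
viscosity solutions, applies a comparison theorem for nonlocal equations by induction
over the faces of the simplex, and uses semicontinuous envelopes to obtain continuity.
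Here, optional stopping and a change of variables replace all of these steps. We use
no result from that paper.

The theorem presupposes that the equilibrium strategy is Lipschitz continuous, as
admissible strategies must be. This is so except in two degenerate cases that Keller
and Rady do not single out: a lone player, and a state in which the two arms have
equal means. We settle these cases as well.

Strategic experimentation with bandits goes back to Bolton and Harris (1999) for
Brownian payoffs and to Keller, Rady and Cripps (2005) for Poisson payoffs. The
undiscounted game with background information is due to Bolton and Harris (2000), who
treat two states and Brownian payoffs. The ratio that we minimize, the `incentive to
experiment' and the equilibrium formula are theirs. Following them, Keller and Rady
obtain the ratio by dividing the HJB equation by the total intensity of
experimentation. We perform this division in the payoff itself, after which nothing
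remains to be verified.

Random time changes are a classical tool; see Dynkin (1965, Chapter 10) and Ethier and
Kurtz (1986, Chapter 6). Keller and Rady use them for constant intensities when they
compute the generator. The closest precedent for our use is Ekstr\"om and Karatzas
(2021). In a single-agent estimation problem with Brownian noise, they remove the
control from the law of the posterior by a time change and then minimize cost per unit
of information. Minimization of cost per unit of speed also determines equilibrium
effort in the search game of Cetemen, Urgun and Yariv (2021). Our contribution is to
turn this idea into a complete proof of the Keller--Rady theorem.

Section \ref{sec:model} describes the game and Section \ref{sec:clock} changes the
clock. Section \ref{sec:equil} proves the theorem. Section \ref{sec:cont} explains why
we do not extend it to normal and gamma priors, and Section \ref{sec:concl} records
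two by-products. The appendix contains the payoff bound and a construction of play.

\section{The Experimentation Game}\label{sec:model}

There are $N\ge1$ players and an unknown state $\ell\in\{0,\dots,L\}$. In state
$\ell$, the processes $X^0,\dots,X^N$ are independent copies of
\[
X_t=\rho_\ell\,t+\sigma Z_t+Y_t ,
\]
where $\sigma>0$, $Z$ is a Wiener process, and $Y$ is an independent compound Poisson
process whose L\'evy measure $\nu_\ell$ is finite with finite second moment. The
measures $\nu_\ell$ need not be mutually absolutely continuous. The means
$\mu_\ell=\rho_\ell+\int h\,\nu_\ell(dh)$ and the safe flow payoff $s>0$ satisfy
$\mu_0<\dots<\mu_L$ and $\mu_0<s<\mu_L$.

At time $t$, player $n$ uses her risky arm $X^n$ with intensity $k_{n,t}\in[0,1]$ and
the safe arm with intensity $1-k_{n,t}$. The background signal $X^0$ runs at the
constant intensity $k_{0,t}=k_0>0$. Everybody observes the intensities and the outputs
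\[
x^n_t=X^n_{\tau^n(t)},\qquad \tau^n(t)=\int_0^t k_{n,t'}\,dt',\qquad n=0,\dots,N .
\]
Thus, in state $\ell$ and relative to the players' right-continuous filtration
$(\F_t)$, outputs obey the following law of motion.
\begin{itemize}
\item[(O)] The continuous part of $x^n$ has drift $k_{n,t}\rho_\ell$ and variance rate
$k_{n,t}\sigma^2$, and the jumps of $x^n$ have intensity $k_{n,t}\nu_\ell(dh)$.
Different outputs have orthogonal Brownian parts and never jump together.
\end{itemize}

Beliefs lie in the simplex $\Delta$ of distributions on $\{0,\dots,L\}$ and follow
Bayes' rule. Let $g_\ell$ be the density of $\nu_\ell$ with respect to
$\nu_0+\dots+\nu_L$, and write $x^c$ for a path $x$ with its jumps removed. Up to a
factor that does not depend on $\ell$, the likelihood of an output path $x$ on
$[0,t]$, produced by $\tau$ units of use, is given by the Girsanov
formula\footnote{See Jacod and Shiryaev (1987, Chapter III, Theorems 3.24 and 5.19)
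and, for its use with bandits, Cohen and Solan (2013, Section 3.2).}
\[
\Lambda_\ell(x,t,\tau)
=\exp\left\{\frac{\rho_\ell}{\sigma^2}\,x^c_t
-\Big(\frac{\rho_\ell^2}{2\sigma^2}+\lambda_\ell\Big)\tau\right\}
\prod_{\text{jumps $h$ of $x$ in $[0,t]$}} g_\ell(h),
\]
where $\lambda_\ell$ is the total mass of $\nu_\ell$. Actions are determined by past
observations and carry no further information. Starting from $\pi\in\Delta$, the
common posterior is therefore
\begin{equation}\label{eq:bayes}
\pi_t(\ell)\ \propto\ \pi(\ell)\prod_{n=0}^N\Lambda_\ell\big(x^n,t,\tau^n(t)\big).
\end{equation}

The strategy space $\K$ consists of the Lipschitz functions from $\Delta$ to $[0,1]$.
Strategy $\kappa_n$ prescribes $k_{n,t}=\kappa_n(\pi_{t-})$, and left limits can be
ignored in integrals over time. It is part of the model that each profile induces
outputs and beliefs satisfying (O) and \eqref{eq:bayes}. For completeness, the
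appendix constructs them, even for Borel strategies.\footnote{It\^o's formula turns
\eqref{eq:bayes} into the jump diffusion with which Keller and Rady work. We need only
the integrated form.}

Let
\[
m(\pi)=\sum_\ell\pi(\ell)\,\mu_\ell,\qquad
f(\pi)=\sum_\ell\pi(\ell)\max\{s,\mu_\ell\}
\]
be the expected risky payoff and the expected full-information payoff. The flow
\emph{regret} of action $k$ is
\[
r(\pi,k)=(1-k)\,[f(\pi)-s]+k\,[f(\pi)-m(\pi)]\ \ge\ 0,
\]
and player $n$'s payoff under the strong long-run average criterion is
\[
u_n(\pi|\kappa_1,\dots,\kappa_N)
=-\,\E_\pi\int_0^\infty r\big(\pi_t,\kappa_n(\pi_t)\big)\,dt\ \in\ [-\infty,0].
\]
A \emph{best response} maximizes this payoff over $\K$ at every $\pi\in\Delta$. A
\emph{Markov perfect equilibrium} (MPE) is a profile in $\K^N$ in which everybody
plays a best response. It is \emph{symmetric} if all players use the same strategy.

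\section{The Information Clock}\label{sec:clock}

Consider an observer with prior $\pi$ who watches one copy of $X$ at unit speed. Her
posterior at time $\theta$ is
\begin{equation}\label{eq:p}
p_\theta(\ell)\ \propto\ \pi(\ell)\,\Lambda_\ell(X,\theta,\theta).
\end{equation}
The process $p$ is right-continuous, starts at $\pi$, and has nothing to do with
strategies. The players' beliefs follow the same process at a different speed.

\begin{lemma}\label{lem:clock}
Fix a profile of Borel strategies and let $v=k_0+\kappa_1+\dots+\kappa_N$. For every
$\pi\in\Delta$ and every Borel function $\varphi\ge0$ on $\Delta$,
\[
\E_\pi\int_0^\infty\varphi(\pi_t)\,dt
=\E_\pi\int_0^\infty\frac{\varphi(p_\theta)}{v(p_\theta)}\,d\theta .
\]
\end{lemma}

\begin{proof}
Define pooled output and the information clock by
\[
S_t=\sum_{n=0}^N x^n_t,\qquad T_t=\sum_{n=0}^N\tau^n(t)=\int_0^t v(\pi_{t'})\,dt' .
\]
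As $k_0\le v\le k_0+N$, the clock has a continuous inverse $\theta\mapsto t_\theta$,
and each $t_\theta$ is a stopping time bounded by $\theta/k_0$. Put
$\hat X_\theta=S_{t_\theta}$.

Fix a state $\ell$ and a real number $\xi$, and let
$\psi=i\xi\rho_\ell-\frac12\sigma^2\xi^2+\int(e^{i\xi h}-1)\,\nu_\ell(dh)$ be the
characteristic exponent of $X$. By (O), $S$ has drift $\rho_\ell\,dT_t$, Brownian
variance $\sigma^2dT_t$ and jump intensity $\nu_\ell(dh)\,dT_t$. By It\^o's formula,
$\exp(i\xi S_t-\psi T_t)$ is then a local martingale. It is bounded on bounded time
intervals, so optional stopping gives
\[
\E\big[e^{i\xi(\hat X_{\theta'}-\hat X_\theta)}\,\big|\,\ell,\F_{t_\theta}\big]
=e^{(\theta'-\theta)\psi}\qquad\text{for }\theta\le\theta'.
\]
In every state, therefore, $\hat X$ is a L\'evy process with the same law as $X$.

The exponent in $\Lambda_\ell$ is linear in $(x^c_t,\tau)$, and the jumps of $S$ are
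those of $x^0,\dots,x^N$ taken together. So the product in \eqref{eq:bayes} equals
$\Lambda_\ell(S,t,T_t)$, which at $t=t_\theta$ is $\Lambda_\ell(\hat X,\theta,\theta)$.
Comparison with \eqref{eq:p} shows that $(\pi_{t_\theta})_{\theta\ge0}$ has the same
law as $p$. It remains to substitute $\theta=T_t$, $d\theta=v(\pi_t)\,dt$ in the
integral along each path.
\end{proof}

\section{Symmetric Markov Perfect Equilibrium}\label{sec:equil}

Fix strategies in $\K$ for the opponents of player $n$, and let
$q=k_0+\sum_{j\ne n}\kappa_j$ be the intensity of the information that she receives
for free. By Lemma \ref{lem:clock}, her payoff from a strategy $\kappa$ is
\begin{equation}\label{eq:payoff}
u(\pi|\kappa)=-\,\E_\pi\int_0^\infty c\big(p_\theta,\kappa(p_\theta)\big)\,d\theta,
\end{equation}
where
\[
c(\pi,k)=\frac{r(\pi,k)}{q(\pi)+k}=s-m(\pi)+\frac{\delta(\pi)}{q(\pi)+k},
\qquad \delta=f-s-q\,(s-m).
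\]
This regret per unit of information is strictly decreasing in $k$ where $\delta>0$,
strictly increasing where $\delta<0$, and constant where $\delta=0$.

\begin{lemma}\label{lem:br}
A strategy $\kappa\in\K$ is a best response if and only if
\begin{equation}\label{eq:br}
\kappa=1\ \text{ wherever }\delta>0,\qquad \kappa=0\ \text{ wherever }\delta<0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:br} holds, then $\kappa(\pi)$ minimizes $c(\pi,\cdot)$ for every $\pi$,
so $\kappa$ is a best response by \eqref{eq:payoff}.

Conversely, let $\kappa$ be a best response. Its payoff is finite, because Lemma A.1
in the appendix exhibits a strategy in $\K$ with a finite payoff. Write
$\clip{y}=\min\{1,\max\{0,y\}\}$ and consider the deviation
$\tilde\kappa=\clip{\kappa+\delta}$. It lies in $\K$ because $\delta$ is Lipschitz.
The gain
\[
G(\pi)=c(\pi,\kappa(\pi))-c(\pi,\tilde\kappa(\pi))
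\]
is continuous and nonnegative, and it is positive wherever \eqref{eq:br} fails. For
every $\pi$,
\[
0\ \ge\ u(\pi|\tilde\kappa)-u(\pi|\kappa)=\E_\pi\int_0^\infty G(p_\theta)\,d\theta .
\]
Since $G(p_\theta)$ is right-continuous and starts at $G(\pi)$, this forces
$G(\pi)=0$.
\end{proof}

Following Bolton and Harris (2000), let the \emph{incentive to experiment} be
$I=(f-s)/(s-m)$ where $m<s$, and $I=\infty$ elsewhere. For $N\ge2$, define
\[
\kappa^\dagger(\pi)=\clip{\frac{I(\pi)-k_0}{N-1}} .
\]
This strategy plays safe where $I\le k_0$, plays risky where $I\ge k_0+N-1$, and is
affine in $I$ in between.

\begin{prop}[Keller and Rady, 2020]
Let $N\ge2$ and $\mu_\ell\ne s$ for all $\ell$. Then
$(\kappa^\dagger,\dots,\kappa^\dagger)$ is a Markov perfect equilibrium, and there is
no other symmetric one.
\end{prop}

\begin{proof}
A belief with $m\ge s$ gives positive probability to some $\mu_\ell>s$, so it has
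$f>s$. We use this fact twice.

First, $\kappa^\dagger\in\K$. Indeed, with $b=k_0+N-1$, it is a Lipschitz function of
\[
\min\{I,b\}=\frac{f-s}{\max\{s-m,\ (f-s)/b\}} .
\]
This is a ratio of Lipschitz functions whose denominator is positive on the compact
set $\Delta$.

Second, $\delta$ has the sign of $I-q$. Where $m<s$, we have $\delta=(s-m)(I-q)$.
Where $m\ge s$, we have $\delta\ge f-s>0$ and $I=\infty$.

Now let all players use $\kappa\in\K$, and put $y=(I-k_0)/(N-1)$. Then
$I-q=(N-1)(y-\kappa)$. By Lemma \ref{lem:br}, the profile is an MPE if and only if
$\kappa=1$ wherever $y>\kappa$ and $\kappa=0$ wherever $y<\kappa$. This says exactly
that $\kappa=\clip{y}=\kappa^\dagger$.
\end{proof}

Keller and Rady do not state the two hypotheses, but neither can be dropped. Without
them, no continuous function satisfies \eqref{eq:br}, and since Lemma \ref{lem:br}
uses neither hypothesis, there is no MPE in $\K^N$. To see this, write $e_\ell$ for
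the belief concentrated on state $\ell$. If $N=1$, then $\delta$ is affine with
$\delta(e_0)<0<\delta(e_L)$, so \eqref{eq:br} forces a jump on the edge between these
beliefs. If $\mu_j=s$, then $\delta<0$ on the open edge from $e_j$ to $e_0$ and
$\delta>0$ on the open edge from $e_j$ to $e_L$, so \eqref{eq:br} forces a
discontinuity at $e_j$.

In both cases, the result is restored by admitting Borel strategies. For $N=1$, let
$\kappa^\dagger$ be the indicator of $\{I>k_0\}$. The sign of $\delta$ is still that
of $I-q$, except at a belief $e_j$ with $\mu_j=s$, where $\delta=0$. So
$\kappa^\dagger$ satisfies \eqref{eq:br} against itself, and \eqref{eq:payoff} shows
that no Borel deviation is profitable. Conversely, the proof of Lemma \ref{lem:br}
still gives $\E_\pi\int_0^\infty G(p_\theta)\,d\theta=0$ in any Borel equilibrium. A
symmetric one therefore agrees with $\kappa^\dagger$, apart from a set in which
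beliefs spend no time and from the beliefs at which the action does not matter ($e_j$
if $\mu_j=s$, and $\{I=k_0\}$ if $N=1$).

\section{Continuous State Spaces}\label{sec:cont}

After their theorem, Keller and Rady discuss two further specifications, for which
they omit the verification argument: Brownian payoffs with a normal prior on the drift
$\mu$, and Poisson payoffs with a gamma prior on the intensity $\mu$. In both, the
likelihood is a function of $(S_t,T_t)$, and the proof of Lemma \ref{lem:clock}
applies. So against opponents who use $\kappa^\dagger$, this strategy minimizes the
expected regret incurred until the information clock reaches any given value.

Total regret, however, is infinite under every profile. To see this, regard
$\kappa(p_\theta)$ as a randomized test of whether $\mu>s$, with loss $|\mu-s|$ from
an error. By the inequality of Bretagnolle and Huber (1979), the error probabilities
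of a test between two laws with relative entropy $D$ sum to at least $e^{-D}/2$. For
$\mu=s\pm z$ with $0<z\le s/2$, both models have $D\le Cz^2\theta$ for some constant
$C$, and the prior density is bounded away from zero on this range. For some $a>0$,
therefore,
\[
\int_0^\infty\E\,r\big(p_\theta,\kappa(p_\theta)\big)\,d\theta
\ \ge\ a\int_0^{s/2}\!\!\int_0^\infty z\,e^{-Cz^2\theta}\,d\theta\,dz
=\frac aC\int_0^{s/2}\frac{dz}{z}=\infty .
\]
As $v\le k_0+N$, all payoffs equal $-\infty$. Under the criterion of Section
\ref{sec:model}, every profile is then trivially an equilibrium. A uniqueness theorem
for these priors would need a different criterion.

\section{Concluding Remarks}\label{sec:concl}

The proof that $(\pi_{t_\theta})$ has the law of $p$ does not use the Markov property
of actions. Hence $\kappa^\dagger$ is also optimal against history-dependent
deviations.

Lemma \ref{lem:br} does not use symmetry, so it characterizes all equilibria in
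$\K^N$. Contrary to a remark in Keller and Rady's introduction, some of them are
asymmetric. Take $N=4$, no $\mu_\ell$ equal to $s$, and $y=I-k_0$. Let two players use
$\clip{y}$ and the other two $\clip{y-2}$. Each player's opponents then supply a total
intensity of at least $y$ where she plays safe, exactly $y$ where she uses both arms,
and at most $y$ where she plays risky. This is condition \eqref{eq:br}.

\section*{Appendix}

\subsubsection*{A Strategy with Bounded Payoffs}

Let $\gamma(\pi)=\sum_{\ell:\,\mu_\ell>s}\pi(\ell)$ be the probability that the risky
arm is the better one. This function is linear, so $\gamma\in\K$. As a strategy, it is
the probability-matching rule of Thompson (1933).

\begin{lemmaA}
The payoff of a player who uses $\gamma$ is bounded, uniformly in the initial belief
and in her opponents' Borel strategies.
\end{lemmaA}

\begin{proof}
We have $f-s\le(\mu_L-s)\gamma$ and $f-m\le(s-\mu_0)(1-\gamma)$, so her flow regret is
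at most $(\mu_L-\mu_0)\,\gamma(1-\gamma)$. By Lemma \ref{lem:clock}, her total expected
regret is at most
\[
\frac{\mu_L-\mu_0}{k_0}\int_0^\infty
\E_\pi\big[\gamma(p_\theta)(1-\gamma(p_\theta))\big]\,d\theta .
\]
The integrand is the expected posterior variance of the indicator of
$\{\mu_\ell>s\}$. This is the least mean squared error with which the indicator can be
estimated from $X$ on $[0,\theta]$. It is therefore at most the error probability of
any rule for guessing the state from these observations.

Truncate the unit increments of $X$ to $[-M,M]$. As the $\mu_\ell$ are distinct, we
can choose $M$ and $\varepsilon>0$ so that the truncated means of any two states
differ by at least $2\varepsilon$. Guess a state whose truncated mean is nearest to
the average of the first $\lfloor\theta\rfloor$ truncated increments (any state if
$\theta<1$). An error requires this average to miss its mean by at least
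$\varepsilon$. In each state, it is an average of independent variables in $[-M,M]$,
so Hoeffding's (1963) inequality bounds the error probability by
$2\exp\{-\lfloor\theta\rfloor\varepsilon^2/(2M^2)\}$. This is integrable in $\theta$.
\end{proof}

\subsubsection*{Construction of Play}

Reversing the proof of Lemma \ref{lem:clock} produces outputs and beliefs for any
Borel profile. Start from the state, one process $X$ and its posterior $p$. Set
$\kappa_0\equiv k_0$ and $\alpha_n=\kappa_n(p_{\theta-})/v(p_{\theta-})$, so that
$\alpha_0+\dots+\alpha_N=1$. We split $X$ into $W^0+\dots+W^N$. Each jump of $X$ goes
to exactly one of these processes, chosen by a fresh lottery with probabilities
$\alpha_0,\dots,\alpha_N$. The continuous parts are
\[
dW^{n,c}=\alpha_n\,dX^c+\sigma\Big(\sqrt{\alpha_n}\,dB^n
-\alpha_n\sum_{j=0}^N\sqrt{\alpha_j}\,dB^j\Big),
\]
where $B^0,\dots,B^N$ are Wiener processes independent of each other and of everything
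else. In state $\ell$, the process $W^n$ has drift $\alpha_n\rho_\ell$, variance rate
$\alpha_n\sigma^2$ and jump intensity $\alpha_n\nu_\ell$. For $j\ne n$, the
covariation rate of $W^{n,c}$ and $W^{j,c}$ is
$\sigma^2\alpha_n\alpha_j-\sigma^2\alpha_n\alpha_j=0$.

Let $T$ be the inverse of $\theta\mapsto\int_0^\theta d\theta'/v(p_{\theta'})$, and put
$x^n_t=W^n_{T_t}$ and $\pi_t=p_{T_t}$. Since $dT_t=v(\pi_t)\,dt$, the change of clock
turns each $\alpha_n$ into $\kappa_n(\pi_{t-})$, which gives (O). Since
$\sum_n x^n_t=X_{T_t}$, formula \eqref{eq:p} gives \eqref{eq:bayes}. Finally, the
added randomness says nothing about the state, so optional stopping at $T_t$ confirms
that $\pi_t$ is the posterior at time $t$.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.6ex}
\newcommand{\refitem}{\par\hangindent=3em\hangafter=1\noindent}

\refitem {\sc Bolton, P. and C. Harris} (1999): ``Strategic Experimentation,''
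{\it Econometrica}, {\bf 67}, 349--374.

\refitem {\sc Bolton, P. and C. Harris} (2000): ``Strategic Experimentation: the
Undiscounted Case,'' in P.J. Hammond and G.D. Myles (eds.), {\it Incentives,
Organizations and Public Economics}, pp.~53--68, Oxford: Oxford University Press.

\refitem {\sc Bretagnolle, J. and C. Huber} (1979): ``Estimation des densit\'es: risque
minimax,'' {\it Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete},
{\bf 47}, 119--137.

\refitem {\sc Cetemen, D., C. Urgun and L. Yariv} (2021): ``Collective Progress:
Dynamics of Exit Waves,'' arXiv:2107.00406.

\refitem {\sc Cohen, A. and E. Solan} (2013): ``Bandit Problems with L\'evy
Processes,'' {\it Mathematics of Operations Research}, {\bf 38}, 92--107.

\refitem {\sc Dynkin, E.B.} (1965): {\it Markov Processes, Vol.~I}. Berlin: Springer.

\refitem {\sc Ekstr\"om, E. and I. Karatzas} (2021): ``A Sequential Estimation Problem
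with Control and Discretionary Stopping,'' arXiv:2110.14366.

\refitem {\sc Ethier, S.N. and T.G. Kurtz} (1986): {\it Markov Processes:
Characterization and Convergence}. New York: Wiley.

\refitem {\sc Hoeffding, W.} (1963): ``Probability Inequalities for Sums of Bounded
Random Variables,'' {\it Journal of the American Statistical Association}, {\bf 58},
13--30.

\refitem {\sc Jacod, J. and A.N. Shiryaev} (1987): {\it Limit Theorems for Stochastic
Processes}. Berlin: Springer.

\refitem {\sc Keller, G. and S. Rady} (2020): ``Undiscounted Bandit Games,''
{\it Games and Economic Behavior}, {\bf 124}, 43--61; arXiv:1909.13323.

\refitem {\sc Keller, G., S. Rady and M. Cripps} (2005): ``Strategic Experimentation
with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

\refitem {\sc Thompson, W.R.} (1933): ``On the Likelihood that One Unknown Probability
Exceeds Another in View of the Evidence of Two Samples,'' {\it Biometrika}, {\bf 25},
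285--294.
\par
\endgroup

\end{document}
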